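\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathbb S}\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathscr X}\newcommand{\F}{\mathscr F}\newcommand{\cH}{\mathscr H}
\newcommand{\sE}{\mathsf E}\newcommand{\tE}{\widetilde{\mathbb E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sc Optimal Kernels in the Representation of Gaussian Isotropic Spin Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldi and Rossi represent every complex Gaussian isotropic spin random field as the convolution of a white noise with a square integrable kernel. We find the best integrability that can be asked of the kernel. Every centered Gaussian isotropic section of an irreducible homogeneous vector bundle, complex Gaussian or not, has a kernel $u$ such that $\exp(\lambda|u|^2)$ is integrable for all $\lambda$. On the $2$-sphere, whatever the spin, no smaller Orlicz class will do; in particular some fields have no bounded kernel. On the spheres of odd dimension at least five, every real field has a continuous kernel.
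\end{abstract}

\noindent{\it AMS subject classification:} 60G60, 33C55, 42A55, 60G42

\noindent{\it Key words and phrases:} spin random fields, white noise, spherical harmonics, Riesz products

\section{Introduction}

Isotropic random fields on the sphere and their spin counterparts are the standard models for the temperature and the polarization of the Cosmic Microwave Background (see \cite{MPe}). The spectral theory of spin fields is well understood (\cite{GM}, \cite{Ma}, \cite{St} e.g.) and their geometry is under active study (\cite{LMRS}).

One way of producing such fields goes back to P.~L\'evy \cite{Le}, who integrated a white noise over half-spheres. Baldi and Rossi \cite{BR} replaced the half-sphere by a square integrable kernel. They proved that this gives all real Gaussian isotropic fields on a compact homogeneous space (Theorem 4.3 there; see also \cite{Zi} for spheres) and all complex Gaussian isotropic spin fields on $\cS^2$ (Theorem 7.2 there). The kernel is far from unique, and the choice matters: L\'evy's kernel is bounded, while another kernel of the same field, computed in \cite[Example 4.2]{BR}, is not.

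The purpose of this paper is to determine how good a kernel can always be found. We prove first that every centered Gaussian isotropic section of an irreducible homogeneous vector bundle has a kernel $u$ with
\begin{equation}\label{upper}
\int\exp(\lambda|u|^2)\,dx<\infty\qquad\text{for every }\lambda>0
\end{equation}
(Theorem \ref{th-upper}). The field need not be complex Gaussian, so that polarization fields with different $E$ and $B$ spectra are covered.

Our main result is that \eqref{upper} is the exact answer on $\cS^2$ (Theorem \ref{th-lower}). For every spin and every function $\omega$ increasing to infinity, however slowly, there is a Gaussian isotropic field all of whose kernels satisfy
\[
\int_{\cS^2}\exp\bigl(|u|^2\omega(|u|)\bigr)\,dx=\infty .
\]
Using finitely many independent noises does not help. For spin $0$ this says that some square summable sequence is not the sequence of the norms of the harmonic components of any bounded function on $\cS^2$. The phenomenon depends on the dimension: on $\cS^5,\cS^7,\dots$ every real field has a continuous kernel (Theorem \ref{th-odd}).

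The bound \eqref{upper} comes from randomizing the kernel. For scalar fields this idea is due to Fig\`a-Talamanca and Rider \cite{FR}, and the comparison with a Gaussian series that we use is that of Marcus and Pisier \cite{MP}; we only adapt it to bundles. On the circle, optimality is the classical theory of lacunary series and Riesz products (\cite{Zy}). On a sphere lacunarity is not enough, because a harmonic of given norm is free to concentrate near great circles. The closest work we know concerns a single degree. Random harmonics are bounded in every $L^p$, $p<\infty$ (\cite{BL}), and uniformly bounded normalized harmonics exist on $\cS^d$ for $d\ge3$ (\cite{RW} for odd $d$, \cite{HWZZ} in general). On $\cS^2$ only a conditional construction is known (\cite{Han}; see also \cite{UB}). We do not settle that question: our obstruction involves many degrees at once.

The proof of optimality is a Riesz product argument. The square of a harmonic of high degree looks like a mixture of great circles, and on $\cS^2$ any two great circles cross. We deduce that the later terms of a lacunary series cannot avoid the places where the earlier ones are large. A hierarchical choice of the spectrum then produces a level at which the blocks of the series are uniformly small on average. We leave open whether bounded kernels always exist on $\cS^3$ and on the spheres of even dimension at least four.

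The paper is arranged as follows. Kernels are defined in \S2 and \eqref{upper} is proved in \S3. In \S4 we collect facts on harmonics and great circles, three of which are proved in the Appendix. The factors of the Riesz product are built in \S5 and multiplied in \S6. Optimality is proved in \S7, and \S8 treats odd-dimensional spheres.

\section{Random sections and their kernels}

Let $G$ be a compact metrizable group, $K$ a closed subgroup and $\X=G/K$. All invariant measures have mass $1$. Let $\tau$ be an orthogonal representation of $K$ on a Euclidean space $H$, irreducible over $\R$, and $\xi_\tau$ the associated homogeneous bundle. As in \cite{BR}, a section $u$ is described by its pullback $\widetilde u:G\to H$, which satisfies $\widetilde u(gk)=\tau(k^{-1})\widetilde u(g)$. The group acts on the real Hilbert space $L^2(\xi_\tau)$ by $\widetilde{U_hu}(g)=\widetilde u(h^{-1}g)$. The trivial $\tau$ gives real fields on $\X$. The character $\chi_s$, $s\ne0$, of $SO(2)\subset SO(3)$, acting on $\C=\R^2$, gives the spin bundle $\xi_s$ on $\cS^2$.

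By a \emph{Gaussian isotropic section} we mean a centered Gaussian random element of $L^2(\xi_\tau)$ whose law is invariant under $U$. Let $S$ be a real white noise on $G$ and set
\[
T^u=\int_G U_hu\;S(dh),\qquad u\in L^2(\xi_\tau).
\]
This is a Gaussian isotropic section, with covariance $\int_GU_hu\otimes U_hu\,dh$. Its pullback is $g\mapsto S(L_gf)$, where $f(h)=\widetilde u(h^{-1})$ and $L$ is the left regular representation. So this is the construction of \cite[\S7]{BR}, except that $f$ is not required to be bi-$s$-associated.

\begin{definition}
A section $u$ is a \emph{kernel} of $T$ if $T^u$ and $T$ have the same law.
\end{definition}

\begin{prop}\label{exist}
Every Gaussian isotropic section has a kernel.
\end{prop}
\begin{proof}
Its covariance $\mathcal C$ is of trace class and commutes with $U$. Fix a unit vector $e\in H$. By Schur's lemma, $\iota u=\sqrt{\dim H}\,\langle\widetilde u,e\rangle$ is an equivariant isometry of $L^2(\xi_\tau)$ into $L^2_\R(G)$. The operator $B=\mathcal C^{1/2}\iota^*$ is Hilbert--Schmidt, so $B\phi=\int_G\phi(h)\beta(h)\,dh$ for some square integrable $\beta:G\to L^2(\xi_\tau)$. As $B$ is equivariant, $U_h^{-1}\beta(h)$ is a.e.\ equal to a fixed section $u$. The covariance of $T^u$ is $BB^*=\mathcal C$.
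\end{proof}

\section{Construction of exponentially integrable kernels}

\begin{theorem}\label{th-upper}
Every Gaussian isotropic section $T$ of $\xi_\tau$ has a kernel $u$ satisfying \eqref{upper}. If $T$ is a.s.\ continuous, $u$ can be chosen continuous.
\end{theorem}
\begin{proof}
Let $\sigma$ be a real irreducible representation of $G$, of dimension $d$. The real span $\mathscr A_\sigma$ of $\sigma(G)$ is a simple algebra, and it acts on the $\sigma$-isotypical subspace of $L^2(\xi_\tau)$. The Gaussian elements $\Gamma_\sigma=\int\sigma(h)S(dh)$ of $\mathscr A_\sigma$ are independent, and $T^u=\sum_\sigma\Gamma_\sigma u_\sigma$, where the $u_\sigma$ are the isotypical components of $u$.

The covariance of $\Gamma_\sigma$ is a symmetric operator on $\mathscr A_\sigma$ commuting with left and right multiplications, hence a scalar. So the law of $\Gamma_\sigma$ is invariant under multiplication, on either side, by the orthogonal elements of $\mathscr A_\sigma$. In the polar decomposition $\Gamma_\sigma=O_\sigma|\Gamma_\sigma|$ the two factors are therefore independent, and $\E|\Gamma_\sigma|=c_\sigma I$. We have $\E\operatorname{tr}|\Gamma_\sigma|^2=d$ and, by Wick's formula, $\E\operatorname{tr}|\Gamma_\sigma|^4\le3d$. H\"older's inequality gives $c_\sigma\ge1/\sqrt3$.

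Let $u^0$ be a kernel of $T$ and $u=\sum O_\sigma u^0_\sigma$. By the same invariance, every realization of $u$ is a kernel of $T$. The field $T'=\sum(\sqrt3c_\sigma)^{-1}\Gamma_\sigma u^0_\sigma$ has conditional mean $u/\sqrt3$ given $(O_\sigma)$. Also $T$ has the law of $T'$ plus an independent centered Gaussian field. By Jensen's inequality,
\begin{equation}\label{jensen}
\E N(u/\sqrt3)\le\E N(T')\le\E N(T)
\end{equation}
for every convex lower semicontinuous $N:L^2(\xi_\tau)\to[0,\infty]$.

Let $p_n$ be the projection on the first $n$ isotypical subspaces; its range consists of continuous sections. Take $N(v)=\int\exp(\lambda|v-p_nv|^2)\,dx$. At each point $T-p_nT$ is a Gaussian vector of mean square $\E\|T-p_nT\|_2^2$, so $\E N(T)<\infty$ for large $n$. As $\lambda$ is arbitrary, \eqref{upper} holds a.s. If $T$ is a.s.\ continuous, then $\E\|T-p_nT\|_\infty\to0$ by martingale convergence. By \eqref{jensen} also $\E\|u-p_nu\|_\infty\to0$, so $u$ is a.s.\ continuous.
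\end{proof}

\begin{remark}
One has to leave the class of bi-$s$-associated kernels, for two reasons. First, they only produce complex Gaussian fields (\cite[Proposition 7.1]{BR}), which excludes, for instance, the gradient of a non-constant smooth scalar field. Second, they cannot always be taken in $L^4$. Such a kernel is $f=\sum\alpha_\ell\sqrt{2\ell+1}\,D^\ell_{s,s}$, with $|\alpha_\ell|$ determined by the field, and $\|\sqrt{2\ell+1}\,D^\ell_{s,s}\|_4^4\ge c\log\ell$ by \cite[Theorem 8.21.13]{Sz}. Take $|\alpha_{\ell_j}|=1/j$ on a sequence with $\ell_{j+1}\ge e^{\ell_j}$, and $\alpha_\ell=0$ elsewhere. The terms of the series are unbounded in $L^4$, while by lacunarity their norms are at most $C\|f\|_4$.
\end{remark}

\section{Spherical harmonics and great circles}

In \S\S4--7 we work on $\cS^2$, with $s\in\Z$ fixed and $b=|s|$. Let $\cH_k$ be the space of harmonics of degree $k$, $\Pi_k$ the projection on it and $P_k$ the Legendre polynomial. Let $\cH^s_\ell$ be the space of the sections of $\xi_s$ of degree $\ell$. The vector field generating the rotations around $p$ is $J_p$, and $J_1,J_2,J_3$ correspond to the coordinate axes. The Lipschitz norm of a function includes its supremum.

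A \emph{wave of degree $\ell$} is a real function in $\bigoplus_{|k-\ell|\le b'}\cH_k$. The width $b'$ will stay bounded, constants may depend on it, and $\ell$ will be large. For a wave $u$,
\begin{equation}\label{bern}
\|\nabla^nu\|_\infty\le C\ell^{n+1/2}\|u\|_2\quad(n\le2),\qquad\|(\Delta+\ell^2)u\|_2\le C\ell\|u\|_2 .
\end{equation}
Its \emph{envelope} is $q(u)=u^2+\ell^{-2}|\nabla u|^2=u^2+\sum_a(J_au/\ell)^2$. By \eqref{bern},
\begin{equation}\label{env}
q(u)=2u^2+\frac{\Delta(u^2)}{2\ell^2}+\rho,\qquad\|\rho\|_2\le C\ell^{-1/2}\|u\|_2^2 .
\end{equation}

\begin{lemma}\label{slow}
For a wave of degree $\ell$, $\sum_kk\|\Pi_kq(u)\|_2^2\le C\ell\|u\|_2^4$. In particular $\|\nabla q(u)\|_2\le C\ell\|u\|_2^2$.
\end{lemma}

Let $\gamma_p$ be the uniform probability on the great circle with pole $p$. The Funk transform of a measure $\mu$ is $R\mu=\int\gamma_p\,\mu(dp)$, and $\Pi_kR\mu=P_k(0)\Pi_k\mu$. Measures are positive unless otherwise stated.

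Let $\Phi_t$ be the convolution with a probability density proportional to $\zeta_0(d(x,y)/t)$, where $\zeta_0\ge0$ is smooth, even, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. Then $\Phi_t\gamma_p$ has a density $\varphi_t(x\cdot p)$, where $\varphi_t$ is supported in $[-t,t]$, $\varphi_t\le C/t$ and $|\varphi_t'|\le C/t^2$. Set $\kappa(p,p')=(1-(p\cdot p')^2)^{-1/2}$. Looking at the intersection of two strips, as in C\'ordoba's argument \cite{Co}, we see that $\int\varphi_t(x\cdot p)\varphi_t(x\cdot p')\,dx$ is at most $C\min(\kappa,1/t)$ and tends to $2\kappa/\pi$ as $t\to0$. Hence, using Fatou's lemma for the second inequality,
\begin{equation}\label{energy}
\|\Phi_tR\mu\|_2^2\le C\iint\min(\kappa,1/t)\,d\mu\,d\mu,\qquad\iint\kappa\,d\mu\,d\mu\le C\|R\mu\|_2^2 .
\end{equation}

The next lemma says that a Funk transform has little mass in thin spectral windows. The one after it says that a wave cannot avoid a great circle that it crosses transversally.

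\begin{lemma}\label{annulus}
Let $\mu'$ be a signed measure with $|\mu'|\le\mu$. If $\ell_{j+1}\ge2\ell_j$ and $1/\ell_1\le\varepsilon\le\frac12$, then
\[
\sum_j\sum_{|k-\ell_j|\le\varepsilon\ell_j}\|\Pi_kR\mu'\|_2^2\le C\sqrt\varepsilon\,\|R\mu\|_2^2 .
\]
\end{lemma}

\begin{lemma}\label{flux}
Let $\chi:\R\to[0,1]$ be continuous, with compact support in $(-1,1)$. There are $t_0,C_\chi>0$ such that, for every wave $u$ of degree $\ell$, every $p$ and $0<t\le t'\le t_0$,
\[
\int u^2\varphi_t(x\cdot p)\,dx\ge\int|\chi(J_p/i\ell)u|^2\varphi_{t'}(x\cdot p)\,dx-C_\chi\Bigl(\sqrt{t'}+\frac1{\ell t}\Bigr)\|u\|_2^2 .
\]
\end{lemma}

We now reduce sections to scalar functions. The sections $v_m$, $|m|\le b$, with pullbacks $D^b_{m,-s}$ satisfy $\sum|v_m|^2=1$. The real and imaginary parts of the functions $h\overline{v_m}$ are the $4b+2$ \emph{components} of the section $h$. Their squares add up to $|h|^2$. By the Clebsch--Gordan rule, the components of an element of $\cH^s_\ell$ are waves of degree $\ell$.

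A \emph{lacunary sum} is a finite sum $h=\sum h_j$ with $h_j\in\cH^s_{\ell_j}$ and $\ell_{j+1}\ge e^{\ell_j}$. We fix one of the components and denote it $f=\sum u_j$, with $q_j=q(u_j)$. For an interval $I$ of indices, $h_I$ and $f_I$ are the sums over $I$. The components of $h_I$ are obtained from those of $h$ by a smooth spectral cutoff, that is, by convolution with a zonal kernel of $L^1$ norm at most $C$. Together with the Littlewood--Paley and Fefferman--Stein inequalities (see \cite[Ch.~2--3]{DX}) this gives
\begin{equation}\label{LP}
\|h_I\|_8^2+\Bigl\|\sum|h_j|^2\Bigr\|_4+\Bigl\|\sum q_j\Bigr\|_4\le C\|h\|_8^2 .
\end{equation}
A pseudodifferential operator $P$ of order $0$ is bounded on the Sobolev space $H^1$, and so is $P^*$. Hence $\langle Ph_i,h_j\rangle$ and $\langle Ph_j,h_i\rangle$ are $O(\ell_i/\ell_j)$ for $i<j$, when $\|h\|_2$ is bounded. The same holds for the $u_j$, and as $\ell_1\to\infty$
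\begin{equation}\label{diag}
\langle Ph,h\rangle=\sum\langle Ph_j,h_j\rangle+o(1),\qquad\langle Pf,f\rangle=\sum\langle Pu_j,u_j\rangle+o(1).
\end{equation}

We write a unit covector $\xi$ at $x$ as $(x,p)$, with $p=x\times\xi$. A \emph{weight} is a Borel function $W(p,x)$, polynomial in $x$ of degree at most $2b$ with coefficients bounded by a fixed constant, such that $0\le W\le1$ when $x\perp p$. We set $R_W\mu=\int W(p,\cdot)\gamma_p\,\mu(dp)$. This is a sum of boundedly many terms $\pi R\mu'$, where $\pi$ is a monomial and $|\mu'|\le C\mu$. For $s=0$ the following lemma is well known (see \cite{JZ}).

\begin{lemma}\label{limit}
Consider a sequence of lacunary sums with $\|h\|_8\le M$ and $\ell_1\to\infty$. There are a measure $\mu$ and a weight $W$ such that, along a subsequence, $|h|^2\to R\mu$ and $f^2\to R_W\mu$ weakly in $L^4$, and
\[
\langle Pf,f\rangle\to\iint a(x,p)W(p,x)\,\gamma_p(dx)\,\mu(dp)
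\]
for every classical pseudodifferential operator $P$ of order $0$ with principal symbol $a$.
\end{lemma}
\begin{proof}
Regard $\xi_s$ as a real plane bundle. Along a subsequence $h$ has a microlocal defect measure $\mathfrak M$ on the unit cotangent bundle $SO(3)$, with values in the positive Hermitian $2\times2$ matrices (\cite{Ge}). The $h_j$ are eigensections of $\Lambda=(1+\nabla^*\nabla)^{1/2}$, so $\langle[\Lambda,P]h,h\rangle\to0$ by \eqref{diag}. By Egorov's theorem for bundles (\cite[Proposition 3.3]{JS}), the symbol of $i[\Lambda,P]$ is the covariant derivative of that of $P$ along the geodesic flow. The trivialization over $SO(3)$ given by pullbacks is parallel along this flow. Hence $\mathfrak M=N(p)\gamma_p(dx)\mu(dp)$, with $N(p)\ge0$ of trace $1$.

We have $f=\langle h,e\rangle$, where $e=v_m$ or $iv_m$, so the formula holds with $W=\langle N(p)e,e\rangle$. Along a geodesic the pullback of $e$ is a trigonometric polynomial of degree at most $b$ and of norm at most $1$. Thus $W$ extends to a weight. The two weak limits are obtained from multiplication operators.
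\end{proof}

\begin{cor}\label{approx}
Given $M$ and $L$, the following holds when $\ell_1$ is large enough. For every lacunary sum with $\|h\|_8\le M$ there are $\mu$ and $W$ such that $\mu(\cS^2)\le\|h\|_2^2$, $\|R\mu\|_4\le M^2$ and
\[
\Bigl|\int\Psi(|h|^2-R\mu)\Bigr|+\Bigl|\int\Psi(f^2-R_W\mu)\Bigr|\le\frac1L
\]
for every $\Psi$ of Lipschitz norm at most $L$.
\end{cor}
\begin{proof}
Apply Lemma \ref{limit} to a sequence of counterexamples. The functions $\Psi$ form a compact set, and the bound on the mass is achieved by multiplying $\mu$ by factors tending to $1$.
\end{proof}

\section{Construction of the Riesz factors}

Fix $\lambda\ge1$ and $M\ge1$; the constants $C$ now depend on them. By \eqref{LP} and Corollary \ref{approx} there is a function $\Gamma_1(\ell)\ge e^\ell$ with the following property. Call a lacunary sum \emph{admissible} if $\|h\|_8\le M$ and $\ell_{j+1}\ge\Gamma_1(\ell_j)$ for all $j$. Then for every interval $I$ to the right of $j$ there is $B=R_W\mu$, with $\|R\mu\|_4\le C$, such that
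\begin{equation}\label{future}
\Bigl|\int\Psi(f_I^2-B)\Bigr|\le e^{-\ell_j}\quad\text{if $\Psi$ has Lipschitz norm at most }e^{\ell_j}.
\end{equation}

Given an admissible sum and an interval $I=\{i,\dots,i'\}$, start from $Y_{i-1}=1$, $X_{i-1}=0$ and define, for $j\in I$,
\[
Y_j=Y_{j-1}+\lambda^2q_j,\qquad w_j=\frac\lambda4\,\frac{Y_j^2-X_{j-1}^2}{Y_j^{3/2}},\qquad X_j=X_{j-1}+w_ju_j .
\]
Since $\lambda|u_j|\le Y_j^{1/2}$, induction gives $|w_ju_j|\le\frac12(Y_j-|X_{j-1}|)$ and $|X_j|\le Y_j$. With $X=X_{i'}$ and $Y=Y_{i'}$, the \emph{Riesz factor} of $I$ is
\[
Q=Y+X,\qquad0\le Q\le2Y .
\]
The term $Y$ favors the points where $f_I$ oscillates, and $X$ favors those where it is positive. We have
\begin{equation}\label{w}
0\le w_j\le\frac\lambda4Y_j^{1/2},\qquad|\nabla w_j|\le CY_j^{-1/2}(|\nabla Y_j|+|\nabla X_{j-1}|).
\end{equation}
By induction and \eqref{bern}, $X_j$ and $Y_j$ have Lipschitz norm at most $\ell_j^3$ once $\ell_i$ is large. Set
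\[
g=f_I,\qquad r=\sum_{j>i'}u_j,\qquad\Upsilon(y)=y\log y-y+1 .
\]

\begin{prop}\label{block}
Consider a sequence of admissible sums and intervals such that $\min_I\ell_j\to\infty$ and $\max_I\|h_j\|_2\to0$. Pass to a subsequence and denote weak limits in $L^2$ by brackets. Then, for an absolute constant $C_0$,
\begin{gather}
[Q]=1+2\lambda^2[g^2]=1+2\lambda^2\Bigl[\sum_Iu_j^2\Bigr],\label{b1}\\
\lambda^2[g^2]+[\Upsilon(Q)]\le C_0\lambda[Qg],\label{b2}\\
[Qr^2]\ge[Q][r^2].\label{b3}
\end{gather}
\end{prop}
\begin{proof}
All the functions put in brackets below are bounded in $L^2$ by \eqref{LP}. So it is enough to test them against a fixed polynomial $\phi$. Sums run over $I$. Let $a_j=\|u_j\|_2^2+\ell_j^{-1/2}$. Then $\sum a_j\le C$ and $\max a_j\to0$, so errors $O(a_j^{5/4})$ add up to $o(1)$.

\smallskip
\emph{Step 1: three integrations by parts.} Let $\Omega_j=\ell_j^{-1}(|\nabla Y_j|+|\nabla X_{j-1}|)$. By Lemma \ref{slow} and the Lipschitz bounds, $\|\Omega_j\|_2\le Ca_j$. Write $u_j=-\ell_j^{-2}\Delta u_j+\ell_j^{-2}(\Delta+\ell_j^2)u_j$ and integrate by parts. If $F$ has bounded first derivatives on $\{|x|\le y,\ y\ge1\}$, we get
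\begin{equation}\label{E1}
\int\phi F(X_{j-1},Y_j)u_j=O(a_j^{3/2}).
\end{equation}
Next, $\theta_j=\ell_j^{-1}q_j^{1/2}|\nabla w_j|$ is at most $C\min(1,q_j^{1/2})\Omega_j$ by \eqref{w}. Hence $\|\theta_j\|_{4/3}\le C\|q_j^{1/4}\|_4\|\Omega_j\|_2\le Ca_j^{5/4}$. The identity
\[
\int wu\,(\Delta+\ell^2)\Psi=\int w\Psi(\Delta+\ell^2)u+\int\Psi\,\nabla w\cdot\nabla u-\int u\,\nabla w\cdot\nabla\Psi
\]
then gives
\begin{equation}\label{E2}
\Bigl|\int w_ju_j(1+\ell_j^{-2}\Delta)\Psi\Bigr|\le Ca_j^{5/4}\bigl(\|\Psi\|_4+\ell_j^{-1}\|\nabla\Psi\|_4\bigr).
\end{equation}
Finally, by \eqref{env},
\begin{equation}\label{E3}
\Bigl|\int\phi w_j(q_j-2u_j^2)\Bigr|\le C\int q_j^{1/2}\theta_j+Ca_j^2\le Ca_j^{3/2}.
\end{equation}
By \eqref{E1}, $[X]=0$. Now \eqref{b1} follows from \eqref{env} and \eqref{diag}.

\smallskip
\emph{Step 2: proof of \eqref{b2}.} We first show that $[Yg]=0$. The terms $\int\phi Y_ju_j$ are controlled by \eqref{E1}. By \eqref{env} and orthogonality,
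\[
\int\phi u_j(Y-Y_j)=2\lambda^2\int\phi u_j\Bigl(\sum_{j<k\le i'}u_k\Bigr)^2+O(\ell_j^{-1}).
\]
By \eqref{future} the square may be replaced by some $R_W\mu$. As $\phi u_j$ is a wave, Lemma \ref{annulus} with the single degree $\ell_j$ and $\varepsilon=C/\ell_j$ shows that the result is $O(\ell_j^{-1/4})$. Summing over $j$ gives $[Yg]=0$.

With $g_j=u_i+\dots+u_j$ and $g_{i-1}=0$, we have $Xg=\sum(X_{j-1}u_j+g_{j-1}w_ju_j+w_ju_j^2)$. The first terms are negligible by \eqref{E1}. So are the second ones, by \eqref{E2} with $\Psi=\phi g_{j-1}$, for which $\|\Delta\Psi\|_\infty\le C\ell_j$. By \eqref{E3},
\[
\lambda[Qg]=\frac\lambda2\Bigl[\sum w_jq_j\Bigr]=\frac18[\Sigma-\Sigma'],
\]
where $\Sigma=\lambda^2\sum Y_j^{1/2}q_j$ and $\Sigma'=\lambda^2\sum X_{j-1}^2Y_j^{-3/2}q_j$. To bound $\Sigma'$, note that
\[
\frac{X_j^2}{Y_j^{1/2}}-\frac{X_{j-1}^2}{Y_{j-1}^{1/2}}\le-\frac{\lambda^2X_{j-1}^2q_j}{2Y_j^{3/2}}+\frac{2X_{j-1}w_j}{Y_j^{1/2}}\,u_j+\frac{\lambda^2}{16}Y_j^{1/2}q_j .
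\]
The middle term is covered by \eqref{E1}. Summing, $[X^2Y^{-1/2}]+\frac12[\Sigma']\le\frac1{16}[\Sigma]$, and so $\lambda[Qg]\ge\frac1{10}[\Sigma]$.

On the other hand $\Sigma\ge\frac23(Y^{3/2}-1)\ge Y-1$, so $2\lambda^2[g^2]\le[\Sigma]$. Use $\Upsilon(Q)\le(Q-1)^2$ where $Y\le2$, and $\Upsilon(Q)\le1+Q^{3/2}$ elsewhere. This bounds $\Upsilon(Q)$ by an absolute multiple of $\Sigma+X^2Y^{-1/2}$, and \eqref{b2} follows.

\smallskip
\emph{Step 3: $[Xr^2]=0$.} By \eqref{future} with $j=i'$, we may replace $r^2$ in $[r^2]$, $[Xr^2]$ and $[Yr^2]$ by a function $B=R_{W_n}\mu_n$ with $\|R\mu_n\|_4\le C$. Here $n$ is the index of the sequence. Fix a small $\varepsilon>0$ and a smooth cutoff $\zeta$, supported in $[1-\varepsilon,1+\varepsilon]$ and equal to $1$ near $1$. Then
\[
\phi B=\zeta(\sqrt{-\Delta}/\ell_j)(\phi B)+(1+\ell_j^{-2}\Delta)\Psi_j .
\]
The multiplier theorem (\cite[Ch.~3]{DX}), applied to $(1-\zeta(t))/(1-t^2)$, gives $\|\Psi_j\|_4+\ell_j^{-1}\|\nabla\Psi_j\|_4\le C_\varepsilon$. Integrate against $w_ju_j$ and sum. The second terms contribute $o(1)$ by \eqref{E2}. Since $\sum\|w_ju_j\|_2^2\le C\|Y\|_2^2\le C$, the first ones contribute at most $C\varepsilon^{1/4}$, by Lemma \ref{annulus} and Cauchy--Schwarz. Hence $[XB]=0$.

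\smallskip
\emph{Step 4: crossing circles.} Let $V=\sum q_j$. It remains to prove that $[VB]\ge2[g^2][B]$. We first prove this for $B=R\nu_n$, where $\|R\nu_n\|_4\le C$ and $\nu_n\to\nu$ weakly. It is enough to take $\phi=\psi^2$, with $\psi$ a real polynomial.

The function $\psi u_j$ is a wave, and $\|\psi^2q_j-q(\psi u_j)\|_2\le C\ell_j^{-1/2}$. Fix $L\ge1$ and let $t_j=L/\ell_j$. On $\cH_k$ the operator $1-\Phi_t$ has norm at most $kt$. By Lemma \ref{slow},
\[
\sum_j\Bigl|\int q(\psi u_j)(B-\Phi_{t_j}B)\Bigr|\le CL\sum_j\|u_j\|_2^2\Bigl(\sum_{k\le3\ell_j}\frac k{\ell_j}\|\Pi_kB\|_2^2\Bigr)^{1/2}.
\]
By lacunarity this is at most $CL(\sum\|u_j\|_2^4)^{1/2}\|B\|_2$, which tends to $0$. Therefore
\[
\int\psi^2VB=\int\nu_n(dp)\sum_j\int q(\psi u_j)\varphi_{t_j}(x\cdot p)\,dx+o(1).
\]
Apply Lemma \ref{flux}, with $\chi$ and $t'$ fixed, to the four waves $\psi u_j$ and $J_a(\psi u_j)/\ell_j$. Let $\mu,W$ be given by Lemma \ref{limit} for the sums $h_I$. The main terms add up, uniformly in $p$, to
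\[
2\iint\psi(x)^2\varphi_{t'}(x\cdot p)\chi(p\cdot p')^2W(p',x)\,\gamma_{p'}(dx)\,\mu(dp')+o(1).
\]
Indeed, for a polynomial $\chi$ this follows from \eqref{diag} and Lemma \ref{limit}, after replacing $1/\ell_j$ by $(1-\Delta)^{-1/2}$ at a cost $O(1/\ell_j)$. The operator $-iJ_p(1-\Delta)^{-1/2}$ has symbol $p\cdot p'$ at $(x,p')$, and all the operators involved depend continuously on $p$. Our $\chi$ is a uniform limit of polynomials on $[-2,2]$.

Now $\int\varphi_{t'}(x\cdot p)\gamma_{p'}(dx)\le C\kappa(p,p')$. Letting $n\to\infty$ and then $L\to\infty$, we obtain
\[
\int\psi^2[VB]\ge2\int\psi^2[g^2]\,\Phi_{t'}R\nu-C\iint\bigl(1-\chi(p\cdot p')^2\bigr)\kappa\,d\mu\,d\nu-C_\chi\sqrt{t'} .
\]
Let $t'\to0$, and then let $\chi$ increase to $1$ on $(-1,1)$. The double integral tends to $0$, because $\kappa$ is $\mu\otimes\nu$-integrable by \eqref{energy} applied to $\mu+\nu$. This proves the claim for $B=R\nu_n$.

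For $B=R_{W_n}\mu_n$, take a cap of center $x_0$ and radius $\varepsilon$, and let $\nu_n=W_n(\cdot,x_0)_+\,\mu_n$. On the cap $|B-R\nu_n|\le C\varepsilon R\mu_n$. So, on the cap,
\[
[VB]\ge2[g^2][B]-C\varepsilon\bigl([VR\mu_n]+2[g^2][R\mu_n]\bigr).
\]
The cap and $\varepsilon$ being arbitrary, \eqref{b3} is proved.
\end{proof}

Project on the sphere the dyadic subdivisions of the faces of a cube. We get nested partitions $\mathscr P_n$ into cells of diameter at most $C2^{-n}$ and measure at least $c4^{-n}$. Let $\sE_n$ be the conditional expectation given $\mathscr P_n$.

\begin{cor}\label{finite}
There is an increasing integer function $\Theta(L)\ge L$ with the following property. If $h$ is admissible, and $\ell_j\ge\Theta(L)$ and $\|h_j\|_2^2\le1/\Theta(L)$ for all $j\in I$, then for some $n\in[L,\Theta(L)]$ the three numbers
\begin{gather*}
\Bigl\|\sE_n\Bigl(Q-1-2\lambda^2\sum_Iu_j^2\Bigr)\Bigr\|_2,\qquad\bigl\|\bigl(\sE_n(\lambda^2g^2+\Upsilon(Q)-C_0\lambda Qg)\bigr)_+\bigr\|_1,\\
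\bigl\|\bigl(\sE_nQ\cdot\sE_nr^2-\sE_n(Qr^2)\bigr)_+\bigr\|_1
\end{gather*}
are at most $e^{-L}$.
\end{cor}
\begin{proof}
Otherwise, for some $L$, there are counterexamples with $\Theta\to\infty$. Apply Proposition \ref{block} to them, and choose $n\ge L$ such that $\|\sE_n[Q]\,\sE_n[r^2]-\sE_n([Q][r^2])\|_1<e^{-L}/2$. As $\sE_n$ has finite rank, this $n$ works for all late terms of the subsequence, a contradiction.
\end{proof}

\section{Riesz products and martingales}

In this section $\F_0\subset\dots\subset\F_N$ is any filtration, with conditional expectations $\E_v$, and $f$ is bounded, centered and $\F_N$-measurable. Let
\[
f_v=\E_vf,\quad d_v=f_v-f_{v-1},\quad s_v=\E_{v-1}d_v^2,\quad A_v=\E_v(f-f_v)^2 .
\]
Then $\E_{v-1}A_v=A_{v-1}-s_v$, $A_v\le\E_vf^2$ and $A_N=0$.

\begin{prop}\label{mart}
Let $Q_v\ge0$ be bounded and $\F_v$-measurable, $\bar Q_v=\E_{v-1}Q_v$, and let $e_v\ge0$ be $\F_{v-1}$-measurable. Suppose that $\lambda\ge1$ and
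\begin{gather}
\lambda^2s_v+\E_{v-1}\Upsilon(Q_v)\le C_0\lambda\E_{v-1}(Q_vd_v)+e_v,\label{m1}\\
\E_{v-1}(Q_vA_v)\ge\bar Q_v\E_{v-1}A_v-e_v,\label{m2}\\
\sum_v\E(\bar Q_v-1)^2\le\eta,\qquad\sum_v\E e_v\prod_{v'<v}(1+2\|Q_{v'}\|_\infty)\le\eta.\label{m3}
\end{gather}
Then
\[
\lambda^2\E(f-f_0)^2\le\log\E e^{2C_0\lambda f}+6\lambda^2\eta+2\bigl(\eta\,\E e^{2\lambda^2f^2}\bigr)^{1/2}.
\]
\end{prop}
\begin{proof}
Let $\mathsf t$ be the largest $v\in[0,N]$ such that $|\bar Q_{v'}-1|\le\frac12$ for $1\le v'\le v$. Then $\{\mathsf t\ge v\}\in\F_{v-1}$, and the event $\{\mathsf t<N\}$ has probability at most $4\eta$. The Riesz product $Z=\prod_{v\le\mathsf t}Q_v/\bar Q_v$ is an $\F_{\mathsf t}$-measurable probability density. Let $\tE$ be the corresponding expectation, and set
\[
\mathsf H=\tE\log Z,\qquad\mathsf V=\tE\sum_{v\le\mathsf t}s_v .
\]
By \eqref{m3}, $\tE\sum e_v\le\eta$. We use twice the entropy inequality $\tE\xi\le\mathsf H+\log\E e^\xi$.

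Since $\log y\ge1-1/y$, the conditional entropy of $Q_v/\bar Q_v$ is at most $\E_{v-1}\Upsilon(Q_v)/\bar Q_v$. Divide \eqref{m1} by $\bar Q_v$, sum over $v\le\mathsf t$ and apply $\tE$. As $\tE f_0=\E f=0$,
\[
\tfrac23\lambda^2\mathsf V+\mathsf H\le C_0\lambda\tE f+2\eta\le\tfrac12\bigl(\mathsf H+\log\E e^{2C_0\lambda f}\bigr)+2\eta .
\]
Hence $\lambda^2\mathsf V+\mathsf H\le\log\E e^{2C_0\lambda f}+4\eta$. In the same way \eqref{m2} gives
\[
\E A_0\le\mathsf V+2\eta+\tE A_{\mathsf t}\le\mathsf V+2\eta+\tE\bigl(f^21_{\{\mathsf t<N\}}\bigr).
\]
By the entropy inequality and Cauchy--Schwarz,
\[
\lambda^2\,\tE\bigl(f^21_{\{\mathsf t<N\}}\bigr)\le\mathsf H+\bigl(4\eta\,\E e^{2\lambda^2f^2}\bigr)^{1/2}.
\]
Combining the last three inequalities gives the result.
\end{proof}

\section{Optimality on the sphere}

The first condition in \eqref{m3} fails if the blocks concentrate on thin strips. This cannot be prevented for a given family of blocks. We shall offer many nested families and show that it cannot happen for all of them.

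\begin{prop}\label{spectrum}
Let $\lambda\ge1$ and $M_1\ge1$. For every large $\ell_0$ there are finitely many degrees $\ell_j\ge e^{\ell_{j-1}}$ and masses $m_j>0$, $j\ge1$, with $\sum m_j=1$ and the following property. If $h=\sum h_j$, where $h_j\in\cH^s_{\ell_j}$ and $\|h_j\|_2^2\le m_j$, and if $\int e^{2\lambda^2|h|^2}\le M_1$, then every component $f$ of $h$ satisfies
\[
\log\int e^{2C_0\lambda f}\,dx\ge\lambda^2\|f\|_2^2-1 .
\]
\end{prop}
\begin{proof}
The hypothesis gives $\|h\|_8\le M$ for some $M=M(M_1)$. Let $\Gamma_1$ and $\Theta$ be as in \S5. Fix $\eta>0$ such that $7\lambda^2\eta+2\sqrt{\eta M_1}\le1$. An integer $D$ will be chosen below, depending only on $s,\lambda,M,\eta$, and $\ell_0$ is large in terms of all these.

\smallskip
\emph{The spectrum.} Choose $\Gamma(L)\ge\max(\Gamma_1(L),\Theta(L))$ so large that:
\begin{itemize}
\item[(a)] if $\|r\|_2\le1$ and $\Pi_kr=0$ for $k<\Gamma(L)-b$, then $\|\sE_nr\|_\infty\le e^{-L}$ for all $n\le\Theta(L)$;
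\item[(b)] for every term $h_j$ of an admissible sum with $\ell_j\ge\Gamma(L)$, there is a measure $\mu'$ of mass at most $\|h_j\|_2^2$ such that $\|\Phi_t(|h_j|^2-R\mu')\|_\infty\le e^{-L}$ for $t=2^{-\Theta(L)}$.
\end{itemize}
For (a) this is possible because there are finitely many cells, and for (b) by Corollary \ref{approx}. Let $\ell_j=\Gamma(\ell_{j-1})$ and $t_j=2^{-\Theta(\ell_{j-1})}$.

We arrange the indices in a tree of intervals. A node of level $D+1$ is a single index. A node of level $d\le D$ beginning at $i$ is the union of $D/t_i$ consecutive nodes of level $d+1$, its children. The root is the node of level $0$ beginning at $1$. It has mass $1$, and each node shares its mass equally among its children. This defines finitely many masses $m_j$.

For a node $I$ beginning at $i$, let $L_I=\ell_{i-1}$ and $t_I=t_i$. If its level is at most $D$, then $m_j\le t_I\le1/\Theta(L_I)$ on $I$. So Corollary \ref{finite} applies to $I$ with $L=L_I$.

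\smallskip
\emph{Choice of a level.} Let $\mu_j=\Phi_{t_j}\mu_j'$, with $\mu'_j$ given by (b) for $L=\ell_{j-1}$. Let $\mu_I=\sum_I\mu_j$ and $\mu=\sum\mu_j$. By duality, the maximal theorem and \eqref{LP},
\[
\|R\mu\|_2\le1+\Bigl\|\sum\Phi_{t_j}|h_j|^2\Bigr\|_2\le1+C\Bigl\|\sum|h_j|^2\Bigr\|_2\le C .
\]
For $j\in I$ and a suitable constant $C_1$, the kernel of $\sE_{\Theta(L_I)}$ is at most $C$ times that of $\Phi_{C_1t_I}\Phi_{t_j}$. With $\kappa_I=\min(\kappa,1/t_I)$, \eqref{energy} gives
\[
\epsilon_I:=\Bigl\|\sE_{\Theta(L_I)}\sum_I|h_j|^2\Bigr\|_2^2\le C\iint\kappa_I\,d\mu_I\,d\mu_I+Ce^{-2L_I}.
\]
If $I'$ is the parent of $I$, then $\kappa_{I'}\le\kappa_I\le(\kappa_I-\kappa_{I'})+1/t_{I'}$. Sum over all nodes of levels $1,\dots,D$. The nodes containing two given indices form a chain, so the differences $\kappa_I-\kappa_{I'}$ telescope and contribute at most $\iint\kappa\,d\mu\,d\mu\le C$. The terms $1/t_{I'}$ from the children of a node of mass $m$ contribute at most $m^2/D$, hence at most $1$ in all.

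Thus $\sum\epsilon_I\le C$, with $C$ independent of $D$. If $D$ is large, there is a level, with nodes $I_1<\dots<I_N$, such that $8\lambda^4\sum_v\epsilon_{I_v}\le\eta/2$.

\smallskip
\emph{The martingale.} Write $L_v,g_v,r_v,Q^\circ_v$ for $L_I,g,r,Q$ when $I=I_v$. Let $n_v$ be given by Corollary \ref{finite}; these integers are nondecreasing. Let $\F_{v-1}$ be generated by $\mathscr P_{n_v}$, let $\F_N$ be the Borel $\sigma$-field, and set $Q_v=\E_vQ_v^\circ$.

The functions $g_1+\dots+g_{v-1}$ and $Q^\circ_{v-1}$ have Lipschitz norm at most $L_v^4$, and the cells of $\F_{v-1}$ have diameter at most $C2^{-L_v}$. With (a), this shows that
\[
f_0=O(e^{-\ell_0}),\qquad|d_v-g_v|+|f-f_v-r_v|+|Q_v-Q_v^\circ|\le Ce^{-L_v/2}
\]
uniformly. Moreover $\E_{v-1}(Q_vA_v)=\E_{v-1}(Q_v(f-f_v)^2)$ and $\Upsilon(Q_v)\le\E_v\Upsilon(Q^\circ_v)$. By Corollary \ref{finite} and \eqref{LP}, conditions \eqref{m1} and \eqref{m2} hold with $\E e_v\le Ce^{-L_v/2}$. The product in \eqref{m3} is at most $L_v^3$. Since $u_j^2\le|h_j|^2$ and $n_v\le\Theta(L_v)$, we also have
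\[
\E(\bar Q_v-1)^2\le8\lambda^4\epsilon_{I_v}+2e^{-2L_v}.
\]
So for large $\ell_0$ condition \eqref{m3} holds, and $\E(f-f_0)^2\ge\|f\|_2^2-\eta$. Proposition \ref{mart} gives the result.
\end{proof}

We can now prove that Theorem \ref{th-upper} cannot be improved on $\cS^2$.

\begin{theorem}\label{th-lower}
Let $s\in\Z$ and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is a Gaussian isotropic section $T$ of $\xi_s$, complex Gaussian if $s\ne0$ and real if $s=0$, with the following property. If $T$ has the law of a sum $T^{u^1}+\dots+T^{u^n}$ built on independent white noises, then for some $i$
\[
\int_{\cS^2}\exp\bigl(|u^i|^2\omega(|u^i|)\bigr)\,dx=\infty .
\]
In particular $T$ has no bounded kernel.
\end{theorem}
\begin{proof}
The function $\psi(t)=\int_0^ty\,\omega(y)\,dy$ is convex, $\psi(t)\le t^2\omega(t)$ and $\psi(t)/t^2\to\infty$. For $k\ge1$ let $\mathscr B_k$ be the set of the sections $h$ with
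\[
\int\exp\psi\bigl(|h|/(k2^k)\bigr)\,dx\le k .
\]
Uniformly on $\mathscr B_k$, we have $\log\int e^{2C_0\lambda|h|}=o(\lambda^2)$ as $\lambda\to\infty$. Choose $\lambda_k\ge1$ for which this quantity is at most $\lambda_k^2/k-1$. On $\mathscr B_k$ the integral $\int e^{2\lambda_k^2|h|^2}$ is bounded by some $M_k$.

Let $(\ell_j^k,m_j^k)_j$ be given by Proposition \ref{spectrum} for $\lambda_k$ and $M_k$, with $\ell_0$ larger than all the degrees chosen before. Suppose that $h\in\mathscr B_k$ involves only the degrees $\ell^k_j$, with $\|h_j\|_2^2\le m_j^k$. Then each component has squared norm at most $1/k$, so that
\begin{equation}\label{small}
\|h\|_2^2\le(4b+2)/k .
\end{equation}

Let $T$ be the field whose part of degree $\ell_j^k$ has mean squared norm $4^{-k}m_j^k$, and whose other parts vanish. We take its coefficients in an orthonormal basis to be independent Gaussians, complex if $s\ne0$, with a variance depending only on the degree.

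Suppose that $T$ has the law of $\sum T^{u^i}$ and that all the integrals in the statement are finite. The mean squared norm of the part of degree $\ell$ of $T^u$ is the squared norm of the part of degree $\ell$ of $u$. Hence the parts of degree $\ell_j^k$ of the $u^i$ have squared norms adding up to $4^{-k}m_j^k$, and no other degree occurs.

Let $h^{i,k}$ be $2^k$ times the sum over $j$ of the parts of degree $\ell_j^k$ of $u^i$. Then $\sum_i\|h^{i,k}\|_2^2=1$. The components of $2^{-k}h^{i,k}$ are obtained from those of $u^i$ by convolution with a kernel of $L^1$ norm at most $C$. By Jensen's inequality, $h^{i,k}\in\mathscr B_k$ for all large $k$. Then \eqref{small} gives $1\le n(4b+2)/k$ for all large $k$, which is absurd.
\end{proof}

\section{Spheres of odd dimension}

On an odd-dimensional sphere the Hopf circles are disjoint, and different degrees can be kept apart. We use sums of powers of linear forms, as in \cite{RW}.

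\begin{theorem}\label{th-odd}
Let $n\ge2$. Every real Gaussian isotropic field $T$ on $\cS^{2n+1}=SO(2n+2)/SO(2n+1)$ has a continuous kernel.
\end{theorem}
\begin{proof}
Let $a_\ell^2=\E\|\Pi_\ell T\|_2^2$. By Schur's lemma, a real function $u$ is a kernel if and only if $\|\Pi_\ell u\|_2=a_\ell$ for all $\ell$. We may ignore finitely many degrees. As $n\ge2$, there are $\varepsilon_k\in(0,1]$ tending to $0$ such that
\[
\beta_k=k^{-2}+\varepsilon_k^{-2}\sum_{2^k\le\ell<2^{k+1}}(a_\ell^2+\ell^{-n})
\]
is summable. Regard the sphere as a subset of $\C^{n+1}$, and recall that $|\langle z,\zeta\rangle|=\cos d\le e^{-d^2/2}$, where $d$ is the distance of $[z]$ and $[\zeta]$ in $\C\mathbb P^n$.

For large $k$, choose disjoint intervals in $[\frac14,\frac34]$ of lengths $C_1\beta_k$. Let $\mathcal O_k$ be the set where $|z_0|^2$ lies in the $k$-th interval. If $C_1$ is large, the part of $\mathcal O_k$ corresponding to the middle third contains, by volume, at least $2^{(k+1)n}\beta_k$ points that are $2^{-k/2}$-separated in $\C\mathbb P^n$. So we can give $N_\ell=\lceil\varepsilon_k^{-2}a_\ell^2\ell^n\rceil$ of them to each $\ell\in[2^k,2^{k+1})$, using no point twice.

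Each $\operatorname{Re}\langle z,\zeta\rangle^\ell$ is a harmonic of degree $\ell$ with squared norm at least $c\ell^{-n}$. For a suitable choice of signs, the sum $y_\ell=\sum\pm\operatorname{Re}\langle z,\zeta\rangle^\ell$ over the points given to $\ell$ has $\|y_\ell\|_2^2\ge cN_\ell\ell^{-n}$. Let $u_\ell=a_\ell y_\ell/\|y_\ell\|_2$, or $0$ if $a_\ell=0$. Then
\[
\sum_{2^k\le\ell<2^{k+1}}|u_\ell(z)|\le C\varepsilon_k\sum_\zeta\exp\bigl(-2^{k-1}d([z],[\zeta])^2\bigr).
\]
By separation, this is at most $C\varepsilon_k$ everywhere. Outside $\mathcal O_k$ it is at most $C2^{kn}\exp(-c2^kk^{-4})$. The sets $\mathcal O_k$ being disjoint, $\sum u_\ell$ converges uniformly.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{slow}]
The product $\cH_a\otimes\cH_{a'}$ contains each irreducible representation at most once. Hence the equivariant maps $u\otimes u'\mapsto\Pi_k(uu')$ are multiples of partial isometries of rank $2k+1$, with orthogonal initial spaces. Computing Hilbert--Schmidt norms by the addition formula, their squared norms are
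\[
\nu_k=(2a+1)(2a'+1)\,\frac12\int_{-1}^1P_aP_{a'}P_k .
\]
Let $\alpha_m=4^{-m}\binom{2m}m\asymp(m+1)^{-1/2}$. By Adams' formula (\cite[Ch.~XV]{WW}), if $a+a'+k=2m$ is even and $a,a',k\le m$, then
\[
\frac12\int_{-1}^1P_aP_{a'}P_k=\frac{\alpha_{m-a}\alpha_{m-a'}\alpha_{m-k}}{(2m+1)\alpha_m},
\]
and otherwise the integral vanishes. Let $|a-\ell|,|a'-\ell|\le b'$ and $k\le2\ell+2b'$, and set $y=(2\ell+2b'+1-k)/\ell$. Then
\[
\nu_k\le\frac{C\ell}{(k+1)\sqrt y},\qquad\Bigl|2-\frac{k(k+1)}{2\ell^2}\Bigr|\le Cy .
\]
So $k\,(2-k(k+1)/2\ell^2)^2\nu_k\le C\ell$ for all $k$. Expanding $u^2$ into boundedly many products and using \eqref{env}, we get the first claim. The second follows, as $q(u)$ has degree at most $3\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{annulus}]
We may assume that $\mu'$ is carried by an octant. We have
\[
\|\Pi_kR\mu'\|_2^2=(2k+1)P_k(0)^2\iint P_k(p\cdot p')\,d\mu'\,d\mu',
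\]
where the double integral is nonnegative and its coefficient is bounded. We claim that, for $0<\vartheta\le\pi/2$,
\begin{equation}\label{leg}
\Bigl|\sum_{|k-\ell|\le\varepsilon\ell}P_k(\cos\vartheta)\Bigr|\le C(\ell\vartheta)^{-1/2}\min(\varepsilon\ell,1/\vartheta).
\end{equation}
The first bound follows from $|P_k(\cos\vartheta)|\le(k\sin\vartheta)^{-1/2}$ (\cite[Theorem 7.3.3]{Sz}). For the second, the Mehler--Dirichlet formula (\cite[\S15.231]{WW}) gives
\[
\sum_{a\le k<a'}P_k(\cos\vartheta)=\frac1{\pi\sqrt2}\int_\vartheta^\pi\frac{\cos at-\cos a't}{\sin(t/2)\sqrt{\cos\vartheta-\cos t}}\,dt .
\]
The factor multiplying the cosines is decreasing in $t$ and at most $C\vartheta^{-3/2}(t-\vartheta)^{-1/2}$. Cut the integral at $\vartheta+1/\ell$ and use the second mean value theorem on the far part. This gives $C\vartheta^{-3/2}\ell^{-1/2}$, and \eqref{leg} is proved.

By lacunarity, the sum of \eqref{leg} over the $\ell_j$ is at most $C\sqrt\varepsilon/\vartheta\le C\sqrt\varepsilon\,\kappa$. We conclude by \eqref{energy}.
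\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
Let $z=x\cdot p$ and let $\alpha$ be the longitude around $p$. Write $u=\sum u_m(z)e^{im\alpha}$ and $(\Delta+\ell^2)u=\ell\sum F_m(z)e^{im\alpha}$. The numbers
\[
n_m^2=\int_{-1}^1\bigl(|u_m|^2+\ell^{-2}(1-z^2)|u_m'|^2+|F_m|^2\bigr)\,dz
\]
satisfy $\sum n_m^2\le C\|u\|_2^2$ by \eqref{bern}. Let $m/\ell$ be in the support of $\chi$. If $t_0$ is small, then $k(z)=(1-z^2)\ell^2-m^2$ is comparable to $\ell^2$ for $|z|\le t_0$. With $v=(1-z^2)u_m'$, the equation reads
\[
v'=-\frac k{1-z^2}\,u_m+\ell F_m .
\]
Set $e=|u_m|^2+|v|^2/k$ and $y=(1-z^2)\operatorname{Re}(\overline{u_m}v)/k$. Differentiating, we find
\[
|e'|\le C(e+\sqrt e\,|F_m|),\qquad2|u_m|^2=e-y'+O\bigl(\ell^{-1}(e+\sqrt e\,|F_m|)\bigr),\qquad|y|\le Ce/\ell .
\]
The first relation gives $e\le Cn_m^2$ and $|e(z)-e(0)|\le C\sqrt{|z|}\,n_m^2$ on $[-t_0,t_0]$. Integrate the second against $\varphi_t$, using $\int\varphi_t=2$ and $\int|\varphi_t'|\le C/t$. We obtain
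\[
\int|u_m|^2\varphi_t\,dz=e(0)+O\Bigl(\Bigl(\sqrt t+\frac1{\ell t}\Bigr)n_m^2\Bigr),
\]
and likewise for $t'$. Subtract the two relations, multiply by $\chi(m/\ell)^2\le1$ and sum over $m$. The lemma follows from Parseval's identity in $\alpha$.
\end{proof}

\end{document}
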